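# Scaling limits of infinite Markov branching trees: a necessary and sufficient criterion, and laws of the iterated logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagnard gave sufficient conditions for an infinite Markov branching tree to rescale to a fragmentation tree with immigration. Under the Haas–Miermont hypothesis on the finite trees, we give a necessary and sufficient condition for convergence, for every law of the subtree sizes along the spine and every normalisation of the mass. We identify all possible limits, some of which are not fragmentation trees with immigration. For dust-free sampling consistent models with a one-ended local limit, the criterion reduces to the behaviour of one numerical series. We also prove laws of the iterated logarithm for the volume of balls, with the exact constant in the lower one.

## 1. Setting and previous results

Let $(T_n)_{n\in\mathcal N}$ be a Markov branching family of finite trees, where $\mathcal N\subset\mathbb N$ is infinite. The *size* $n$ is either the number of leaves or the number of vertices, and $\mu$ is the corresponding counting measure. The ranked sizes $\lambda=(\lambda_i)$ of the subtrees above the root of $T_n$ have law $q_n$. Given $\lambda$, these subtrees are independent copies of the $T_{\lambda_i}$. Write $\|\lambda\|=\sum\lambda_i$, and let $\bar q_n$ be the law of $\lambda/\|\lambda\|$. Edges are segments of length 1.

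The infinite tree $T$ consists of a spine $v_0,v_1,\dots$ with i.i.d. *bushes* $B_k$ rooted at the $v_k$. To build a bush $B$, draw a finite partition $\Lambda$ with parts in $\mathcal N$ from an arbitrary law $q_*$. Then join independent copies of the $T_{\Lambda_i}$ to a common root, by one edge each. The mass $M$ of $B$ is $\|\Lambda\|$ when we count leaves and $\|\Lambda\|+1$ when we count vertices.

We use the local Gromov–Hausdorff–Prokhorov (GHP) topology of [1]. It is Polish on complete locally compact rooted real trees with locally finite measures. On compact trees it agrees with the usual GHP topology.

Let $a$ be an increasing homeomorphism of $[0,\infty)$, regularly varying with index $\gamma>0$, and let $b=a^{-1}$. We use two hypotheses on the finite trees.

**(S)** $a(n)(1-s_1)\bar q_n(d\mathbf s)\Rightarrow(1-s_1)\nu(d\mathbf s)$ for a nonzero conservative dislocation measure $\nu$. When we count vertices, also $a(n)=o(n)$.

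**(F)** $(T_n/a(n),\mu/n)$ converges in law, in the GHP sense, to a compact tree $\mathcal T$ that is not almost surely a point.

Haas and Miermont [11, Theorems 5 and 6] proved that (S) implies (F), with $\mathcal T$ the $(\gamma,\nu)$-fragmentation tree.

**Previous results.** The main theorem of Pagnard [15, Section 4] assumes (S) with $a(n)=n^\gamma$ and $\gamma<1$, together with:

**(I)** There is a measure $I$ integrating $1\wedge\|\mathbf s\|$ such that $R\,\mathbb E f(\Lambda/R^{1/\gamma})\to\int f\,dI$ for all $\ell^1$-continuous $f$ with $0\le f(\mathbf s)\le1\wedge\|\mathbf s\|$.

It concludes that $(T/R,\mu/R^{1/\gamma})$ converges to Haas's fragmentation tree with immigration [9]. Pagnard deduces convergence in law of the rescaled volume of balls, and remarks that lighter power tails give a measured half-line. Galton–Watson trees had been treated by Duquesne [7]. The later invariance principles [5, 13] concern compact limits, and I know of no later improvement of Pagnard's theorem.

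For almost sure growth, Stefánsson and Zohren [16] determine the volume up to slowly varying factors, assuming a tail bound on the heights of the bushes. Finer fluctuation bounds for Galton–Watson trees are in [2, 6].

## 2. New results

### The criterion

Let $m(R)\in(0,\infty]$ be any normalisation, and set
$$X_R=(T/R,\ \mu/m(R)).$$
The choice $m=\infty$ gives Gromov–Hausdorff convergence of the unmeasured tree.

Let $E$ be the set of pairs $z=(x,\mathbf s)$, where $x\ge0$ and $\mathbf s$ is a non-increasing sequence tending to 0. Give $E$ the supremum distance, and write $|z|=x\vee s_1$. For measures on $E$, the notation $J_R\to J$ means the following: $J$ has no mass at 0, is finite outside each neighbourhood of 0, and $\int f\,dJ_R\to\int f\,dJ$ for all bounded continuous $f$ vanishing near 0.

Put
$$H_n=1+\operatorname{ht}(T_n),\qquad u_n(r)=\mathbb P(H_n>r),\qquad W_r=\sum_i u_{\Lambda_i}(r),\qquad \zeta_R=\Big(\frac M{m(R)},\frac\Lambda{b(R)}\Big).$$
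Consider the following conditions as $R\to\infty$.

**(A)** $\lim_{\eta\downarrow0}\limsup_R R\,\mathbb E[1\wedge\eta W_R]=0$.

**(B)** $J_R:=R\,\mathbb P(\zeta_R\in\cdot)$ converges to some $J$, and $R\,\mathbb E[1\wedge (M/m(R))]$ has a finite limit. We write this limit as $\beta+\int(1\wedge x)\,dJ$. Necessarily $\beta\ge0$.

**(C)** If $J(s_1>0)>0$, then $b(R)/m(R)$ has a limit $\theta\in[0,\infty)$. Otherwise we set $\theta=0$.

Define a measured tree $\mathcal G(J,\beta,\theta)$ as follows. Start from the spine $[0,\infty)$ carrying $\beta$ times Lebesgue measure. Take a Poisson process with intensity $dt\otimes J$. For each of its points $(t,x,\mathbf s)$:

- for each $s_i>0$, graft at $t$ an independent copy of $\mathcal T$, with distances multiplied by $s_i^\gamma$ and mass by $\theta s_i$;
- put an atom of mass $x-\theta\sum_i s_i$ at $t$, with the convention $0\cdot\infty=0$.

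**Theorem 1.**

1. Under (F), conditions (A), (B) and (C) imply that $\mathcal G(J,\beta,\theta)$ is well defined and locally compact, and that $X_R\Rightarrow\mathcal G(J,\beta,\theta)$.
2. Under (S), if $X_R$ converges in law to any limit, then (A), (B) and (C) hold. The law of the limit determines $(J,\beta,\theta)$.

Condition (A) lies between two explicit tail bounds. We show in Section 3 that, under (F),
$$\mathbb P(\|\Lambda\|_{\ell^p}>y)=O(1/a(y))\text{ for some }p<\infty\ \Longrightarrow\ \text{(A)}\ \Longrightarrow\ \mathbb P(\Lambda_1>y)=O(1/a(y)).\tag{1}$$

Nothing is lost by assuming a single spine. In the other infinite Markov branching trees of [15], the number of infinite subtrees rooted in generation $R$ tends to infinity, which rules out a limit.

In the main regime the criterion is fully explicit. Let $\nabla=\{p_1\ge p_2\ge\dots\ge0:\sum p_i\le1\}$, with the product topology.

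**Corollary 2.** Under (S), the following are equivalent.

(i) For some $m$, $X_R$ has a limit whose measure charges the complement of the spine with positive probability.

(ii) We have $\gamma<1$ and $a(y)\mathbb P(M>y)\to c\in(0,\infty)$, and the law of $\Lambda/M$ given $M>y$ converges on $\nabla$ to some $\Theta\ne\delta_{\mathbf 0}$.

In that case one can take $m=b$. The limit is $\mathcal G(J,0,1)$, where $J$ is the image of $c\gamma x^{-1-\gamma}dx\,\Theta(d\mathbf p)$ under $(x,\mathbf p)\mapsto(x,x\mathbf p)$.

Pagnard's theorem is the implication (ii)⇒(i) when $a(y)=y^\gamma$ and $\Theta(\sum p_i=1)=1$. The corollary shows that (I) is also necessary for his conclusion. For other $\Theta$, the limit has atoms on its spine.

### Sampling consistent models

By [12, Theorem 1], the dust-free sampling consistent families, indexed by leaves, are the following. Fix a conservative dislocation measure $\nu$. Partition $n$ points by colouring them independently with law $\mathbf s$. Integrate the law of the block sizes against $\nu(d\mathbf s)$, discard the trivial partition, and divide by $Z_n=\int(1-\sum_i s_i^n)\,\nu(d\mathbf s)$. The result is $q_n$.

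The next theorem assumes neither (S) nor (I). Its hypothesis is Pagnard's criterion for local convergence of $T_n$ to $T$.

**Theorem 3.** For such a family, suppose that $q_n(n-\|\lambda\|,\lambda)\to q_*(\lambda)$ for all $\lambda$, where $q_*$ is a probability measure. Exclude the trivial case in which all parts of $\Lambda$ are almost surely 1. Put
$$\gamma=q_*((1)),\qquad \Sigma_n=\sum_{k=3}^n\frac{q_k(k-1,1)-\gamma}{k}.$$
Then $0<\gamma<1$ and $\mathbb E z^M=1-(1-z)^\gamma$, and (S) holds with $a(n)\sim Z_n$.

Moreover, $T/R$ converges in law if and only if $\Sigma_n$ has a limit in $[-\infty,\infty)$. In that case $(T/R,\mu/R^{1/\gamma})$ also converges. If $\lim\Sigma_n$ is finite, the limit is a tree as in Corollary 2. Otherwise it is a half-line with the Stieltjes measure of a $\gamma$-stable subordinator.

### Almost sure volume growth

Let $V(R)$ be the mass of the ball of radius $R$ about the root of $T$, and let $L=\log\log R$.

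**Theorem 4.** Assume (F), $\gamma<1$, and $a(y)\mathbb P(M>y)\to c\in(0,\infty)$.

1. Almost surely,
$$\liminf_{R\to\infty}\frac{V(R)}{L\,b(R/L)}=\gamma(1-\gamma)^{1/\gamma-1}\big(c\,\Gamma(1-\gamma)\big)^{1/\gamma}.$$
2. Under (S), $\limsup_R V(R)/(L\,b(R))$ is almost surely a constant in $(0,\infty]$. It is finite if the degrees in $T$ and in all the $T_n$ are uniformly bounded and $\sup_n q_n(\lambda_2>y)=O(1/a(y))$.

In particular, part 1 holds under Pagnard's hypotheses whenever $I$ is nontrivial. Section 8 gives examples for all these results.

## 3. Height estimates

Below, $C$ denotes a finite constant that may change from line to line. We use Karamata's theorems, and Potter's bounds in the form
$$C^{-1}(y/x)^{\gamma/2}\le a(y)/a(x)\le C(y/x)^{2\gamma}\qquad(1\le x\le y).$$

A vertex of $T_n$ has *class* $j$ if the subtree rooted at it has size in $[2^j,2^{j+1})$. Such a vertex has at most one child of class $j$. So the vertices of class $j$ form disjoint maximal paths, which we call *runs*. The subtrees rooted at the first vertices of these runs are disjoint, so there are at most $n2^{-j}$ runs of class $j$.

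If we reveal the offspring sizes class by class, in decreasing order, then the runs of each class are conditionally independent given the higher classes.

**Lemma 5.** Under (F), for each $p\ge1$ there is $C_p\ge1$ such that, for all $n\in\mathcal N$ and $r\ge1$,
$$u_n(r)\le C_p\Big(\frac n{b(r)}\Big)^p,\qquad u_n(2r)\le C_1\frac n{b(r)}\,u_n(r).\tag{2}$$

*Proof.* By tightness, there is $K$ with $u_n(Ka(n))\le1/2$ for all $n$. Set $t_j=\lceil Ka(2^{j+1})\rceil$. Whatever its initial size, a run of class $j$ has more than $t_j$ vertices with probability at most $1/2$. By the branching property, it has more than $it_j$ vertices with probability at most $2^{-i}$.

Let $\Delta_j$ be the largest number of vertices in a run of class $j$. Then $\mathbb E\Delta_j^k\le C\,n2^{-j}a(2^j)^k$, with $C$ depending on $k$. A path from the root meets at most one run of each class. So for $k\geq1$ with $k>2/\gamma$,
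$$\|H_n\|_{L^k}\le\sum_{2^j\le n}\|\Delta_j\|_{L^k}\le Ca(n)\sum_{2^j\le n}(n2^{-j})^{1/k-\gamma/2}\le Ca(n).$$
For $n\le b(r)$, Markov's inequality gives $u_n(r)\le C(a(n)/r)^k\le C(n/b(r))^{k\gamma/2}$. Taking $k$ large proves the first bound, which is trivial for $n>b(r)$.

The event $H_n>r$ says that generation $\lfloor r\rfloor$ of $T_n$ is nonempty. The subtrees rooted in that generation have sizes $n_i$ with $\sum n_i\le n$. If $H_n>2r$, then one of them has $1+\operatorname{ht}>r$. This has conditional probability at most $\sum_i u_{n_i}(r)\le C_1n/b(r)$. ∎

Call a family $(S_R)$ of nonnegative random variables *tight* if $\lim_{A\to\infty}\limsup_R\mathbb P(S_R>A)=0$. Equivalently, $\lim_{\eta\downarrow0}\liminf_R\mathbb Ee^{-\eta S_R}=1$. If $S_R$ is a sum of $\lceil R\rceil$ independent copies of $Y_R\ge0$, then, since $1-e^{-x}\asymp1\wedge x$,
$$(S_R)\text{ is tight}\iff\lim_{\eta\downarrow0}\limsup_R R\,\mathbb E[1\wedge\eta Y_R]=0.\tag{3}$$
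The right-hand side implies
$$\limsup_R R\,\mathbb E[1\wedge Y_R]<\infty,\qquad \lim_{A\to\infty}\limsup_R R\,\mathbb P(Y_R>A)=0.\tag{4}$$
In particular, (A) gives
$$\mathbb P(\operatorname{ht}(B)>r)\le\mathbb E[1\wedge W_r]\le C/r.\tag{5}$$

*Proof of (1).* For the first implication, we may increase $p$ so that $p>\gamma\vee1$. Karamata's theorem gives $\mathbb E[1\wedge(\|\Lambda\|_{\ell^p}/y)^p]=O(1/a(y))$. By (2), $W_R\le C_p(\|\Lambda\|_{\ell^p}/b(R))^p$. Hence $\limsup_R R\,\mathbb E[1\wedge\eta W_R]\le C\eta^{\gamma/p}$.

For the second, since $\mathcal T$ is nontrivial, there is $c_0\in(0,1)$ with $u_n(c_0a(n))\ge c_0$ for large $n$. So for large $y$,
$$\#\{i:\Lambda_i>y\}\le c_0^{-1}W_{c_0a(y)}.\tag{6}$$
Together with (5), this gives $\mathbb P(\Lambda_1>y)\le C/a(y)$. ∎

## 4. Sufficiency

We prove a sequential form of Theorem 1(1), which the converse also needs. The scheme of pruning followed by Poisson approximation is Pagnard's. The second bound in (2) replaces his $\ell^1$ control of the small subtrees.

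**Proposition 6.** Assume (F) and (A). If (B) and (C) hold along a sequence $R\to\infty$, then $\mathcal G=\mathcal G(J,\beta,\theta)$ is well defined and $X_R\Rightarrow\mathcal G$ along that sequence.

*Proof.* Let $X_R[K]$ and $\mathcal G[K]$ consist of the spine segment $[0,K]$ and everything grafted on it. This truncation does not change balls of radius less than $K$. So it suffices to show, for each $K$, that $\mathcal G[K]$ is compact and that $X_R[K]\Rightarrow\mathcal G[K]$.

Let $\eta\downarrow0$ through values in $(0,1)$ such that $J$ charges neither $\{|z|=\eta\}$ nor any $\{s_i=\eta\}$. This excludes only countably many values. Let $\zeta_{R,k}$ and $M_k$ be the mark and the mass of $B_k$. Build $X_R^\eta$ from $X_R[K]$ by two operations.

First, collapse each side subtree of size at most $\eta b(R)$, together with its joining edge, onto its spine vertex, moving its mass there.

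Second, replace the measure
$$\sigma_R^\eta=\sum_{k\le KR}\frac{M_k}{m(R)}\mathbf 1_{\{|\zeta_{R,k}|\le\eta\}}\,\delta_{k/R},$$
which now lies on the spine, by $\beta$ times Lebesgue measure on $[0,K]$.

*Step 1: the first operation.* Let $D_R^\eta$ be the largest rescaled height of a collapsed piece. The GHP error is at most $2D_R^\eta$. By (2), for large $R$,
$$\mathbb P(D_R^\eta>\varepsilon)\le(KR+1)\,\mathbb E\Big[1\wedge\Big(C_1\eta\frac{b(R)}{b(\varepsilon R/2)}W_{\varepsilon R/2}\Big)\Big].$$
The ratio $b(R)/b(\varepsilon R/2)$ converges, so (A) gives
$$\lim_{\eta\downarrow0}\limsup_R\mathbb P(D_R^\eta>\varepsilon)=0.\tag{7}$$

*Step 2: the second operation.* By (B),
$$R\,\mathbb E\Big[\frac M{m(R)};\,|\zeta_R|\le\eta\Big]\to\beta_\eta:=\beta+\int_{|z|\le\eta}x\,dJ,$$
and $\beta_\eta\to\beta$ as $\eta\downarrow0$. For $t\le K$, the mean of $\sigma_R^\eta([0,t])$ tends to $\beta_\eta t$, and its variance has upper limit at most $\eta K\beta_\eta$. Apply Chebyshev's inequality on a fine finite grid of values of $t$. The Prokhorov error then tends to 0 in probability as $R\to\infty$ and then $\eta\downarrow0$.

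*Step 3: convergence for fixed $\eta$.* By (B), the finite point process of pairs $(k/R,\zeta_{R,k})$ with $k\le KR$ and $|\zeta_{R,k}|>\eta$ converges in law. Its limit is a Poisson process with intensity $dt\otimes J$ on $[0,K]\times\{|z|>\eta\}$. By Skorokhod's representation, assume that the points converge almost surely.

Consider a limit point $(t,x,\mathbf s)$. No $s_i$ equals $\eta$, so eventually the retained subtrees of the corresponding bush are those with $s_i>\eta$. There are finitely many, and their sizes satisfy $n_i\sim s_ib(R)$. Hence
$$a(n_i)/R\to s_i^\gamma,\qquad n_i/m(R)\to\theta s_i.$$
By (F) and conditional independence, these subtrees converge jointly to the trees grafted in $\mathcal G$. The mass left at the spine vertex tends to $x-\theta\sum_{s_i>\eta}s_i$, which is therefore nonnegative. Letting $\eta\downarrow0$ shows that the atoms of $\mathcal G$ are nonnegative.

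Grafting finitely many trees is a continuous operation. So $X_R^\eta\Rightarrow\mathcal G^\eta$, where $\mathcal G^\eta$ is obtained from $\mathcal G[K]$ by discarding the Poisson points with $|z|\le\eta$ and collapsing the remaining trees with $s_i\le\eta$.

*Step 4: removing the cutoff.* Let $D^\eta$ be the supremum of the heights of the trees of $\mathcal G[K]$ with $s_i\le\eta$. Apply Step 3 at a level $\eta'<\eta$. It shows that the largest rescaled height among subtrees with size in $(\eta'b(R),\eta b(R)]$ converges in law to its counterpart in $\mathcal G[K]$. Letting $\eta'\downarrow0$ gives
$$\mathbb P(D^\eta>\varepsilon)\le\liminf_R\mathbb P(D_R^\eta>\varepsilon).$$
By (7) and monotonicity, $D^\eta\downarrow0$ almost surely. So $\mathcal G[K]$ is compact.

Its mass is finite because $\int(1\wedge x)\,dJ<\infty$, and therefore the mass of the discarded points tends to 0. Thus $\mathcal G^\eta\to\mathcal G[K]$ almost surely. Together with Steps 1–3, the standard approximation theorem for weak convergence gives $X_R[K]\Rightarrow\mathcal G[K]$. ∎

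## 5. Necessity

Assume (S). We first show that the limit determines its parameters. When $\theta=0$, the grafted trees carry no mass, so their sizes must be recovered from the metric alone.

### 5.1 Recovering the size from the metric

We use the following standard facts about $(\mathcal T,\mu)$; see [10] and [3, Chapter 3].

- The measure $\mu$ has no atoms, and the mass $w(v)$ above any non-leaf point $v$ is positive.
- Let $\ell$ be the length measure, $\rho$ the root, and $\tau(v)=\int_{[\rho,v]}w^{-\gamma}d\ell$. For fixed $t>0$, the closures of the components of $\{\tau>t\}$ have masses $F_i(t)$ with sum 1. They equal $F_i(t)^\gamma\mathcal T_i$, where the $\mathcal T_i$ are independent copies of $\mathcal T$, independent of these masses.
- There is a nonzero subordinator $\xi$ without killing such that $\mathbb E\sum_iF_i(t)f(F_i(t))=\mathbb Ef(e^{-\xi_t})$. A $\mu$-distributed point has height distributed as $\int_0^\infty e^{-\gamma\xi_t}dt$.

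Let $\phi$ be the Laplace exponent of $\xi$. Since $\mathbb E\sum_iF_i(t)^2=e^{-t\phi(1)}\to1$ as $t\downarrow0$, one component of $\mathcal T\setminus\{\rho\}$ has full mass. Every component has positive mass, so $\mathcal T\setminus\{\rho\}$ is connected.

The height $h$ of $\mathcal T$ has finite moments of every order greater than $-1$. For positive orders this follows from Lemma 5. For negative orders, use $\mathbb P(h<e^{-\gamma}t)\le\mathbb P(\xi_t>1)=O(t)$.

Put $p=1/\gamma-1>-1$. For a compact rooted tree $\mathsf t$, let $h(v)$ be the height of the subtree above $v$, and define the purely metric quantity
$$Y_y(\mathsf t)=\int_{\mathsf t}h(v)^p\,\mathbf 1_{\{h(v)>e^{-\gamma y}\}}\,\ell(dv).$$
Let $G(y)=\mathbb EY_y(\mathcal T)$.

**Lemma 7.** For each $s>0$, $Y_y(s^\gamma\mathcal T)/G(y)\to s$ in probability as $y\to\infty$.

*Proof.* Scaling gives $Y_y(s^\gamma\mathsf t)=sY_{y+\log s}(\mathsf t)$. Let $F_i(t)^\gamma h_i(t)$ be the height of the $i$th component of $\{\tau>t\}$. Branch points have zero length measure, so the change of variable $d\ell=w^\gamma d\tau$ gives
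$$Y_y(\mathcal T)=\int_0^\infty\sum_iF_i(t)\,h_i(t)^p\,\mathbf 1_{\{-\log F_i(t)<y+\gamma^{-1}\log h_i(t)\}}\,dt.\tag{8}$$

Let $U(y)=\int_0^\infty\mathbb P(\xi_t<y)\,dt$. This renewal function tends to infinity. It satisfies the usual bounds $U(y+1)-U(y)\le U(1)$ and $1/\phi(1/y)\le CU(y)$. By (8),
$$G(y)=\mathbb E\big[h^pU(y+\gamma^{-1}\log h)\big]=\mathbb E[h^p]\,U(y)+O(1).$$
Thus $G(y+z)\sim G(y)$ for each fixed $z$, and it suffices to treat $s=1$.

Choose $r\in(1,2]$ with $pr>-1$, and let $y\ge1$. By Jensen's inequality, the $r$th moment of the integrand in (8) is at most
$$\mathbb E\big[h^{pr};\ \xi_t<y+\gamma^{-1}\log h\big]\le e\,\mathbb E\big[h^{pr+1/(\gamma y)}\big]e^{-t\phi(1/y)}\le Ce^{-t\phi(1/y)},$$
where $h$ and $\xi$ are independent. Minkowski's inequality gives $\|Y_y(\mathcal T)\|_{L^r}\le C/\phi(1/y)\le CU(y)$. So $\hat Y_y=Y_y(\mathcal T)/G(y)$ has mean 1 and stays bounded in $L^r$ as $y\to\infty$.

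Fix $t$ and $k$. Omitting terms with $F_i(t)=0$, we have
$$\hat Y_y\ge\sum_{i\le k}F_i(t)\,Y_{y+\log F_i(t)}(\mathcal T_i)/G(y).$$
Given the masses, the terms are independent, and the mean of their sum tends to $\sum_{i\le k}F_i(t)$. The von Bahr–Esseen inequality states that $\mathbb E|\sum A_i|^r\le2\sum\mathbb E|A_i|^r$ for independent centred $A_i$. It bounds the upper limit of the centred $r$th moment of our sum by $C\sum_iF_i(t)^r$. Therefore
$$\limsup_{y\to\infty}\mathbb P(\hat Y_y<1-2\varepsilon)\le\mathbb P\Big(\sum_{i\le k}F_i(t)<1-\varepsilon\Big)+C\varepsilon^{-r}e^{-t\phi(r-1)}.$$
Let $k\to\infty$ and then $t\to\infty$. This gives $\mathbb E(1-\hat Y_y)_+\to0$. Since $\mathbb E\hat Y_y=1$, we conclude that $\hat Y_y\to1$ in $L^1$. ∎

**Lemma 8.** If two triples $(J,\beta,\theta)$ arising in Proposition 6 give the same law of $\mathcal G$, then they are equal.

*Proof.* Couple the two constructions so that the rooted measured trees are almost surely isometric. The spine is the only infinite ray from the root, so the isometry preserves it. It therefore preserves the projection of the measure onto the spine, which is $\beta\,\mathrm{Leb}+\sum x\,\delta_t$.

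The isometry also matches the components of the complement of the spine, with their attachment points and masses. Since $\mathcal T\setminus\{\rho\}$ is connected, these components are the grafted trees without their roots.

By a diagonal argument, choose $y_j\to\infty$ along which Lemma 7 holds almost surely for all the countably many grafted trees of both constructions. Matched trees then have the same parameter $s$. So the two Poisson processes coincide, and the two values of $J$ and of $\beta$ agree. If grafted trees exist, their masses $\theta s$ determine $\theta$. Otherwise $\theta=0$ by convention. ∎

### 5.2 Proof of Theorem 1(2)

Suppose that $X_R$ converges in law. On a compact set of trees, the mass of a ball of fixed radius about the root is bounded. So is the largest number of 1-separated points in that ball. These quantities are therefore tight for $X_R$.

*Condition (A).* Let $N_R$ count the side subtrees attached to some $v_k$ with $k<R$ that reach distance more than $R$ from the spine. They give $N_R$ points in the ball of radius 2 of $X_R$, at mutual distances at least 2. So $(N_R)$ is tight.

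Given the partitions, $N_R$ is a sum of independent Bernoulli variables. Writing $W_{R,k}$ for the copy of $W_R$ belonging to $B_k$, we get
$$\mathbb Ee^{-\eta N_R}\le\mathbb E\exp\Big(-(1-e^{-\eta})\sum_{k<R}W_{R,k}\Big).$$
Hence $\sum_{k<R}W_{R,k}$ is tight, and (3) gives (A).

*Tightness of the masses.* By (5), all bushes $B_k$ with $k<R$ have height at most $AR$ with probability at least $1-C/A$. On that event they lie in the ball of radius $A+1$ of $X_R$. So $\sum_{k<R}M_k/m(R)$ is tight, and (4) holds for $Y_R=M/m(R)$.

*Subsequential limits.* By (1), $\limsup_RJ_R(s_1>\varepsilon)\le C\varepsilon^{-\gamma}$ for every $\varepsilon>0$. Combine this with (6), and with (4) for both $M/m(R)$ and $W_R$. For each $\varepsilon>0$ we obtain
$$\limsup_RJ_R(|z|>\varepsilon)<\infty,\qquad \lim_{A\to\infty}\limsup_RJ_R\big(|z|>A\ \text{ or }\ \#\{i:s_i>\varepsilon\}>A\big)=0.$$
Sets of the form $\{|z|\le A_0,\ \#\{i:s_i>1/j\}\le A_j\text{ for all }j\ge1\}$ are compact in $E$. By Prokhorov's theorem and a diagonal argument, every sequence $R\to\infty$ has a subsequence along which (B) holds and $b(R)/m(R)$ converges in $[0,\infty]$.

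If this last limit is infinite, then
$$J_R(s_1>\varepsilon)\le J_R\big(x>\varepsilon b(R)/m(R)\big)\to0,$$
so $J(s_1>0)=0$. Thus (C) holds along the subsequence in all cases.

By Proposition 6, the limit of $X_R$ has the law of $\mathcal G(J,\beta,\theta)$ for every subsequential triple. By Lemma 8, there is only one such triple. Hence (B) and (C) hold as $R\to\infty$. ∎

## 6. Proofs of Corollary 2 and Theorem 3

*Proof of Corollary 2.* On $\nabla$ we have $p_i\le1/i$, so the product and supremum topologies agree.

Assume (ii) and take $m=b$. For $x>0$ and $f$ continuous on $\nabla$,
$$R\,\mathbb E[f(\Lambda/M);\,M>xb(R)]\to cx^{-\gamma}\int f\,d\Theta.\tag{9}$$
This gives $J_R\to J$. Karamata's theorem gives $R\,\mathbb E[1\wedge (M/b(R))]\to c/(1-\gamma)=\int(1\wedge x)\,dJ$, so $\beta=0$. Condition (A) follows from (1) with $p=1$, and $\theta=1$. Theorem 1 gives (i).

Assume (i). By Theorem 1, $J(s_1>0)>0$ and $\theta>0$, so we may replace $m$ by $b$. Choose $x_0>0$ with $J(x=x_0)=0$ and $J(x>x_0,s_1>0)>0$. Restrict the convergence in (B) to $\{x>x_0\}$ and put $y=x_0b(R)$. This gives the tail asymptotics, and the convergence of the conditional law of $\Lambda/M$ to some $\Theta\neq\delta_{\mathbf 0}$. Finally, by (B) and Fatou's lemma,
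$$\infty>\lim_{y\to\infty}\int_0^1a(y)\,\mathbb P(M>ty)\,dt\ge c\int_0^1t^{-\gamma}dt,$$
so $\gamma<1$. ∎

The limit in Corollary 2 has no atoms on its spine exactly when $\Theta(\sum p_i=1)=1$. In that case Scheffé's lemma upgrades (9) to bounded $\ell^1$-continuous $f$. For $a(y)=y^\gamma$, this and $\beta=0$ give (I). So (I) is necessary for convergence to a fragmentation tree with immigration.

*Proof of Theorem 3.* Let $g_n=q_n(n-1,1)$, so that $g_n\to\gamma$. For $n\ge3$,
$$Z_n-Z_{n-1}=\int\sum_is_i^{n-1}(1-s_i)\,\nu(d\mathbf s)=\frac{g_nZ_n}n.$$
This is formula (10) of [12]. It follows that $(Z_n)$ is regularly varying with index $\gamma$, and that
$$\log(Z_n/n^\gamma)-\Sigma_n\quad\text{has a finite limit.}\tag{10}$$

*The form of $q_*$.* Let $Q$ be the Markov kernel that deletes a uniformly chosen element from an integer partition. For $\|\lambda\|=k\ge1$, set $w_n(\lambda)=Z_nq_n(n-k,\lambda)$. A sample of $n$ colours is obtained from a sample of $n+1$ by deleting a uniform element. So, for $n>2k+2$,
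$$(n+1)w_n(\lambda)=(n+1-k)w_{n+1}(\lambda)+(k+1)(w_{n+1}Q)(\lambda).$$
Put $A_n=\sum_{j\le n}Z_j/j$, which tends to infinity. Then
$$\frac{Z_n-Z_{n-1}}{A_n-A_{n-1}}\to\gamma,\qquad \frac{w_n(\lambda)-w_{n-1}(\lambda)}{A_n-A_{n-1}}\to kq_*(\lambda)-(k+1)(q_*Q)(\lambda).$$
By the Stolz–Cesàro theorem, $Z_n/A_n$ and $w_n(\lambda)/A_n$ have these same limits. Since $w_n(\lambda)/Z_n\to q_*(\lambda)$, we obtain
$$(k+1)(q_*Q)(\lambda)=(k-\gamma)\,q_*(\lambda).\tag{11}$$

Let $\pi_k=\mathbb P(M=k)$. Summing (11) over $\|\lambda\|=k$ gives $(k+1)\pi_{k+1}=(k-\gamma)\pi_k$ for $k\geq1$. Also $\pi_0=0$ and $\pi_1=\gamma$. Since $\pi$ is a probability measure, $\gamma>0$. The value $\gamma=1$ falls under the excluded case. Solving the recursion gives $\mathbb Ez^M=1-(1-z)^\gamma$, so
$$\mathbb P(M>y)\sim y^{-\gamma}/\Gamma(1-\gamma).$$

Equation (11) also says that the laws $q_*(\cdot\mid M=k)$ are consistent under $Q$. By Kingman's theorem [14], they are paintbox mixtures over a single law $\Theta$ on $\nabla$, and $\Lambda/k$ given $M=k$ converges in law to $\Theta$. We have $\Theta\ne\delta_{\mathbf 0}$, because that paintbox produces only singletons. As in (9), it follows that $\mathbb P(\Lambda_1>y)\sim c'y^{-\gamma}$ for some $c'>0$.

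*Hypothesis (S).* We argue as in [11]. Let $\mathbb E_{\mathbf s}$ refer to the block sizes $\lambda$ of $n$ colours drawn from $\mathbf s$. For bounded continuous $f$,
$$Z_n\int(1-s_1)f\,d\bar q_n=\int\mathbb E_{\mathbf s}\big[(1-\lambda_1/n)f(\lambda/n)\big]\,\nu(d\mathbf s)\to\int(1-s_1)f\,d\nu.$$
Here we used the law of large numbers, and dominated convergence with $\mathbb E_{\mathbf s}[1-\lambda_1/n]\le1-s_1$.

*The equivalence.* If $T/R$ converges, then (B) and the tail of $\Lambda_1$ force $R/b(R)^\gamma$ to have a finite limit. So $Z_n/n^\gamma$ has a finite limit. By (10), $\Sigma_n$ has a limit in $[-\infty,\infty)$.

Conversely, if $Z_n/n^\gamma$ has a positive finite limit, rescale $\nu$ to make it 1 and apply Corollary 2. If $Z_n/n^\gamma\to0$, take $m(R)=R^{1/\gamma}$. Then (A) holds by (1). Condition (B) holds with $\beta=0$ and with $J$ a stable Lévy measure carried by $\{\mathbf s=\mathbf 0\}$. Theorem 1 completes the proof. ∎

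## 7. Proof of Theorem 4

By (1), condition (A) holds, and hence so does (5).

### The lower limit

Put $\kappa=c\,\Gamma(1-\gamma)$ and $g(R)=L\,b(R/L)$. The function $g$ is regularly varying. Karamata's Tauberian theorem gives, for $z>0$,
$$\log\mathbb Ee^{-zM/b(R/L)}\sim-\kappa z^\gamma L/R.\tag{12}$$
Let $\psi(x)=\sup_{z>0}(\kappa z^\gamma-zx)$. This function is strictly decreasing, and it equals 1 at $x_*=\gamma(1-\gamma)^{1/\gamma-1}\kappa^{1/\gamma}$.

*Lower bound.* Let $x<x_*$. Choose $z,\varepsilon>0$ with $\chi:=(1-\varepsilon)\kappa z^\gamma-zx>1$. As in [16], we compare the ball with complete bushes:
$$V(R)\ge\sum_{k\le(1-\varepsilon)R}M_k\mathbf 1_{\{\operatorname{ht}(B_k)\le\varepsilon R\}}.$$
By (5) and (12), and since $L\to\infty$,
$$\mathbb P(V(R)\le xg(R))\le e^{zxL}\Big(\mathbb Ee^{-zM/b(R/L)}+\frac C{\varepsilon R}\Big)^{(1-\varepsilon)R}=(\log R)^{-\chi+o(1)}.$$
This is summable along $R=\varrho^j$ for every $\varrho>1$. Apply the Borel–Cantelli lemma, use the monotonicity of $V$, and let $\varrho\downarrow1$. This gives $\liminf V(R)/g(R)\ge x$.

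*Upper bound.* We have $V(R)\le S_R:=\sum_{k\le R}M_k$, so we can use the classical argument for increasing random walks (compare [8]).

Let $x>x_*$, and choose $z$ with $\kappa\gamma z^{\gamma-1}=x$. Let $S$ be a sum of $(1+o(1))R$ independent copies of $M$, and tilt its law by $e^{-zS/b(R/L)}$. By (12) and Chernoff's bound, $S/g(R)\to x$ in probability under the tilted law. Undoing the tilt gives, for each $\varepsilon>0$,
$$\mathbb P\big(S\le(x+\varepsilon)g(R)\big)\ge(\log R)^{-\psi(x)+o(1)}.$$

Take $\varepsilon$ so small that $(1+\varepsilon)\psi(x)<1$, and set $R_j=\lceil\exp(j^{1+\varepsilon})\rceil$. The events $\{S_{R_j}-S_{R_{j-1}}\le(x+\varepsilon)g(R_j)\}$ are independent, and their probabilities have infinite sum. So infinitely many occur.

With $L_j=\log\log R_j$, Karamata's theorem also gives
$$\mathbb P\big(S_{R_{j-1}}>b(R_j/L_j)\big)\le(R_{j-1}+1)\,\mathbb E\Big[1\wedge\frac M{b(R_j/L_j)}\Big]\le C\frac{R_{j-1}L_j}{R_j},$$
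which is summable. Hence $S_{R_{j-1}}=o(g(R_j))$ almost surely, and $\liminf V(R)/g(R)\le x+\varepsilon$. This proves part 1.

### The upper limit

Changing finitely many bushes changes $V$ by a bounded amount. So the upper limit is almost surely constant, by Kolmogorov's zero–one law.

*Positivity.* We claim that there are constants $A$ and $C$ such that, for large $R$,
$$\mathbb P(H_n\le AR)\ge e^{-Cn/b(R)}\qquad\text{whenever }n\le L\,b(R).\tag{13}$$

By (S), there is $\varepsilon>0$ with $q_n(\lambda_1\le(1-\varepsilon)n)\ge\varepsilon/a(n)$ for large $n$. Fix $k_0$ with $(1-\varepsilon)^{k_0}<1/2$. A run cannot continue after $k_0$ splits of this kind. So, for large $j$, a run of class $j$ has at most $k_0t$ vertices with conditional probability at least
$$\Big(1-\big(1-\varepsilon/a(2^{j+1})\big)^t\Big)^{k_0}.$$

Let $j_0$ be the largest integer with $2^{j_0}\le b(R)/(2C_1)$. For $j=j_0+i$ and $t=\lceil2^{-i}R\rceil$, Potter's bound shows that this probability is at least $e^{-C(i+1)}$. Reveal the classes in decreasing order. All runs of class at least $j_0$ meet these length bounds with probability at least
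$$\exp\Big(-C\sum_{i\ge0}(i+1)\,n2^{-j_0-i}\Big)\ge e^{-Cn/b(R)}.$$
There are $O(\log L)$ such classes. So on this event they contribute at most $3k_0R$ vertices to any path from the root.

The remaining subtrees are conditionally independent. Their sizes $k$ are less than $2^{j_0}$ and have sum at most $n$. By (2), each satisfies
$$\mathbb P(H_k\le R)\ge1-C_1k/b(R)\ge e^{-2C_1k/b(R)}.$$
This proves (13) with $A=3k_0+1$.

Now let $0<\eta\le1/2$ and $y=\eta L\,b(R)$. Apply (13) to each subtree of a bush. For large $R$,
$$\mathbb P\big(y<M\le2y,\ \operatorname{ht}(B)\le AR\big)\ge\mathbb P(y<M\le2y)\,e^{-2C\eta L}\ge R^{-1}(\log R)^{-3C\eta}.$$
Choose $\eta$ with $3C\eta<1$. For $R=2^j$, consider the event that some $B_k$ with $R/2<k\le R$ has this property. These events are independent, and their probabilities have infinite sum. Hence $V((A+1)R)\ge\eta L\,b(R)$ for infinitely many $R=2^j$, and the upper limit is positive.

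*Finiteness.* Let $d$ bound the degrees, and write $T_\infty=T$. For $n=\infty$, the root partition is $(\infty,\Lambda)$. Let $V_n(r)$ be the mass of the generations less than $r$ in $T_n$, and set
$$f(r)=\sup_{n\le\infty}\mathbb Ee^{V_n(r)/b(R)},\qquad f(0)=1.$$
The tail assumptions and Karamata's theorem give $\mathbb E[1\wedge(\lambda_2/b(R))]\le C/R$, uniformly in $n\le\infty$. Also $1/b(R)\le C/R$, since $\gamma<1$.

Suppose that $f(r)\le e$, and decompose $T_n$ at its root. The largest subtree contributes a factor at most $f(r)$. Each other subtree contributes at most $\exp(1\wedge(\lambda_2/b(R)))$. Therefore
$$f(r+1)\le e^{1/b(R)}f(r)\sup_n\Big(1+e^d\,\mathbb E\big[1\wedge(\lambda_2/b(R))\big]\Big)\le e^{C/R}f(r).$$
By induction, $f(r)\le e$ for integers $r\le R/C$. So for large $R$,
$$\mathbb P\big(V(R/(2C))>2L\,b(R)\big)\le e\,(\log R)^{-2}.$$
The Borel–Cantelli lemma along $R=2^j$ and the monotonicity of $V$ finish the proof. ∎

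## 8. Examples

**A local limit for which (I) fails.** Fix $\gamma\in(0,1)$. Let $\nu$ be the image of $x^{-1-\gamma}dx$ on $(0,1/2)$ under the map sending $x$ to the partition with parts $1-x$, $x/2$, and $\lceil1/x\rceil$ equal parts of total mass $x/2$.

For the associated sampling consistent family, $Z_n\sim\Gamma(1-\gamma)n^\gamma/\gamma$. For $\|\lambda\|=k\ge1$, a beta integral gives $n^{-\gamma}w_n(\lambda)\to P(\lambda)\Gamma(k-\gamma)/k!$, where $P$ is the paintbox law of $(1/2,0,0,\dots)$. So Theorem 3 applies, with $\Theta=\delta_{(1/2,0,\dots)}$.

The finite trees rescale to a tree without atoms. Their local limit rescales to a tree in which half the mass of every bush is an atom on the spine.

**Non-summable immigration.** Assume (F) with $\mathcal N=\mathbb N$ and $\gamma<2$. Take an integer-valued $N$ with $a(y)\mathbb P(N>y)\to1$, and set $\Lambda_i=\lfloor N/\sqrt i\rfloor$. Then $\|\Lambda\|_{\ell^3}\le CN$ and $M\sim\pi^2N^2/6$. Theorem 1 applies with $m=b^2$ and $\theta=0$. Every bush of the limit has $\sum s_i=\infty$, and all the mass lies on the spine.

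**Cut-trees of recursive trees.** Pagnard obtains the local limit, with $\mathbb P(M=k)=1/(k(k+1))$, and notes that (S) fails. By Bertoin [4], (F) holds with $a(n)\sim n/\log n$ and $\mathcal T=[0,1]$. With $m(R)=R\log R$, we have $J=0$ and $\beta=1$. So $(T/R,\mu/(R\log R))$ converges to the half-line with Lebesgue measure.

**Ford's and Aldous's models.** Consider Ford's model with parameter $\gamma\in(0,1)$, or the beta-splitting model with parameter $-1-\gamma$. Both are binary and satisfy (S) with $a(n)=n^\gamma$. The formulas in [15, Section 5] and Stirling's formula give $q_n(n-k,k)\le Ck^{-1-\gamma}$ and $\mathbb Ez^M=1-(1-z)^\gamma$. Theorem 4 gives, almost surely,
$$\liminf_{R\to\infty}\frac{V(R)}{R^{1/\gamma}(\log\log R)^{1-1/\gamma}}=\gamma(1-\gamma)^{1/\gamma-1},\qquad 0<\limsup_{R\to\infty}\frac{V(R)}{R^{1/\gamma}\log\log R}<\infty.$$
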